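\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Po}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The dimension of the spectral measures of Sturm Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every coupling, we determine the frequencies for which the spectral measures of the Sturm Hamiltonian have positive Hausdorff dimension. Positivity holds for all phases exactly when the frequency has bounded density, which is the converse of the theorem of Damanik, Killip and Lenz. It holds for almost all phases exactly when an explicit series in the partial quotients converges.

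For Lebesgue almost every frequency, the dimension is zero for a residual set of phases, while for almost every phase the spectral measure is exact dimensional with a constant positive dimension. The generalized eigenfunctions are multifractal, and this constant is the product of their information dimension and the dimension of the density of states measure. It is strictly smaller than the latter, and tends to one at weak coupling. The statements on typical phases also hold for all quadratic irrationals.
\end{abstract}

\maketitle

\section{Introduction}

Given an irrational frequency $\alpha=[a_1,a_2,\dots]\in(0,1)$, a coupling $V>0$ and a phase $\theta\in\R/\Z$, the Sturm Hamiltonian acts on $\ell^2(\Z)$ by
$$
(H_\theta\psi)(j)=\psi(j-1)+\psi(j+1)+v_\theta(j)\psi(j),\qquad
v_\theta(j)=V\chi_{[1-\alpha,1)}(j\alpha+\theta \bmod 1).
$$
Its spectrum $\Sigma$ does not depend on $\theta$ and has zero Lebesgue measure \cite{BIST}. Let $\mu_\theta$ be the mean of the spectral measures of $\delta_0$ and $\delta_1$. Every spectral measure of $H_\theta$ is absolutely continuous with respect to $\mu_\theta$, and we call $\mu_\theta$ \emph{the spectral measure}. The \emph{density of states measure} is $\NN=\int\mu_\theta\,d\theta$.

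The lower and upper local dimensions of a measure $\mu$ at $E$ are the lower and upper limits of $\ln\mu(B(E,r))/\ln r$ as $r\to0$. The Hausdorff dimension $\dim_H\mu$ is the essential infimum of the lower one. We call $\mu$ \emph{exact dimensional} if both equal one constant $\mu$-a.e.

Much is known about $\Sigma$ and $\NN$. For the Fibonacci Hamiltonian, where all $a_n=1$, Damanik, Gorodetski and Yessen \cite{DGY} proved for all $V>0$ that $\NN$ is exact dimensional and $\dim_H\NN<\dim_H\Sigma$. Qu \cite{Q} treated eventually constant expansions at large coupling, by the thermodynamical formalism of almost additive potentials. Eventually periodic expansions are studied in \cite{Gi,Mei} for small $V$ and in \cite{CY} for large $V$. For $V\ge24$, the dimensions of $\Sigma$ are described for all frequencies in \cite{LQW}, and Cao and Qu \cite{CQ} proved that $\NN$ is exact dimensional, with constant dimension, for almost every frequency.

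Far less is known about $\mu_\theta$, the measure that governs the time evolution of an individual operator. Jitomirskaya and Last \cite{JL} proved that its dimension is positive for the Fibonacci Hamiltonian. Damanik, Killip and Lenz \cite{DKL} proved $\dim_H\mu_\theta>0$ for all $V$ and $\theta$ if $\alpha$ has \emph{bounded density}, that is,
$$
\sup_n\frac{a_1+\dots+a_n}{n}<\infty .
$$
These frequencies form a Lebesgue null set. For almost every frequency, Damanik and Landrigan \cite{DLa} obtained continuity with respect to logarithmic Hausdorff measures. Jitomirskaya and Zhang \cite{JZ} studied the packing dimension for Liouville frequencies. As noted in \cite{DG}, the lower bounds obtained in the Fibonacci case do not approach $1$ when $V\to0$. In physics, the eigenfunctions have been regarded as critical and multifractal since the 1980s, on the basis of special energies, numerics and perturbation theory \cite{KST,MJP}.

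Our first result decides, for every frequency and coupling, when the dimension is positive. Let $q_n$ be the denominators of the convergents of $\alpha$.

\begin{thm}\label{A}
Fix $V>0$.

(i) The following are equivalent: $\dim_H\mu_\theta>0$ for every $\theta$; $\dim_H\mu_0>0$; $\alpha$ has bounded density.

(ii) If there is $K>0$ such that
\begin{equation}\label{series}
\sum_{n:\ a_{n+1}>K\ln q_n}\frac1{a_{n+1}}<\infty,
\end{equation}
then $\dim_H\mu_\theta>0$ for a.e.\ $\theta$. Otherwise $\dim_H\mu_\theta=0$ for a.e.\ $\theta$.

(iii) For Lebesgue a.e.\ $\alpha$, the measure $\mu_\theta$ is carried by a set of Hausdorff dimension zero for $\theta=0$ and for a residual set of $\theta$.
\end{thm}

Our second result computes the dimension for typical phases.

\begin{thm}\label{B}
Fix $V>0$ and an ergodic invariant probability measure $G$ of the Gauss map with $\int\ln a_1\,dG<\infty$. There is an increasing, strictly convex function $P:[0,\infty)\to(0,\infty)$, differentiable on $(0,\infty)$, such that the following hold for $G$-a.e.\ $\beta$ and every $\alpha$ which has $\beta$ among its Gauss iterates.

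(i) For a.e.\ $\theta$, $\mu_\theta$ is exact dimensional, of dimension $\delta_V=1-P'(1)/P(1)$.

(ii) $\NN$ is exact dimensional, of dimension $d_V=P(0)/P(1)$.

(iii) Put $\tau(t)=(tP(1)-P(t))/P(0)$. For $\NN$-a.e.\ $E$ and every $t>0$,
$$
\frac{\sum_{j\in I}|u(j)|^{2t}}{\big(\sum_{j\in I}|u(j)|^2\big)^t}=|I|^{-\tau(t)+o(1)}\qquad(|I|\to\infty),
$$
uniformly over phases $\theta$, intervals $I\subset\Z$ and nonzero real solutions of $H_\theta u=Eu$.

(iv) $\delta_V=\tau'(1)\,d_V$ and $0<\delta_V<d_V<1$.

(v) As $V\to0$, we have $\delta_V\to1$, $d_V\to1$ and $\tau(t)\to t-1$.
\end{thm}

\begin{rem}
(1) Taking for $G$ the Gauss measure, Theorem \ref{B} covers Lebesgue a.e.\ $\alpha$; the null set may depend on $V$. Taking periodic orbits, it covers every quadratic irrational. By Theorem \ref{A}(iii), ``a.e.\ $\theta$'' cannot be replaced by ``every $\theta$'', and the logarithmic gauge in \cite{DLa} cannot be replaced by a power.

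(2) In Theorem \ref{A}(i), sufficiency of bounded density is the theorem of \cite{DKL}, and we prove necessity. The exact dimensionality in Theorem \ref{B}(ii) was known in the cases listed above.

(3) Condition \eqref{series} is not monotone in the $a_n$. It holds for $a_n=n$ and for $a_n=n^2$, and it fails when $a_n\sim n\ln n\ln\ln n$.

(4) The generalized dimensions $\tau(t)/(t-1)$, $t>0$, of the eigenfunctions lie in $(0,1)$ and decrease strictly. Their value $\tau'(1)$ at $t=1$ is the information dimension. A relation between the exponents of eigenfunctions, local spectral measures and the density of states was proposed in \cite{MJP}, from a perturbative study of the off-diagonal Fibonacci chain.

(5) The proofs use neither hyperbolicity of trace maps nor a coding of the spectrum by bands. Theorem \ref{A} comes from the eigenvalues created by a single defect in a periodic approximant. Their location was studied in \cite{BBT}; we show that they carry a definite part of the spectral weight. Theorem \ref{B} comes from a bounded variation argument which makes the traces asymptotically stationary. The conditional law of the phase given the energy then resembles a Kusuoka measure \cite{Ku}, and $P$ is a random version of the matrix pressure of \cite{Fe}.
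\end{rem}

Sections \ref{pre} and \ref{norms} contain the common tools. Theorem \ref{A} is proved in Section \ref{pos}. We construct the stationary model in Section \ref{comp} and study its pressure in Section \ref{press}. Theorem \ref{B}(i)--(iv) is proved in Section \ref{global}, and (v) in Section \ref{asym}.

\section{Preliminaries}\label{pre}

Constants $c,C>0$ may change from line to line and may depend on $V$.

\subsection{The structure of the potential}

Define words $s_0=0$, $s_1=0^{a_1-1}V$ and $s_{n+1}=s_n^{a_{n+1}}s_{n-1}$. Then $v_0(1)\cdots v_0(q_n)=s_n$ for $n\ge1$, and
\begin{equation}\label{sym}
v_0(-1)=V,\qquad v_0(0)=0,\qquad v_0(-1-j)=v_0(j)\quad(j\ge1);
\end{equation}
see \cite{BIST}. For $n\ge1$, each $v_\theta$ has a unique partition into copies of $s_n$ and $s_{n-1}$ \cite{DL}. We call them \emph{$n$-blocks}, of long and short \emph{type}. The recursion refines the $(n+1)$-partition into the $n$-partition, so two short blocks are never adjacent.

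For a solution of $H_\theta u=Eu$, write $U(j)=(u(j+1),u(j))^T$. Solutions are always real. A word on the sites $p+1,\dots,p+L$ is said to \emph{start at $p$}; its transfer matrix sends $U(p)$ to $U(p+L)$. The transfer matrices $M_n$ of $s_n$ satisfy
\begin{equation}\label{rec}
M_{n+1}=M_{n-1}M_n^{a_{n+1}},
\end{equation}
with $M_{-1}=\left(\begin{smallmatrix}1&-V\\0&1\end{smallmatrix}\right)$ and $M_0=\left(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\right)$. Put $x_n=\tr M_n$ and $z_n=\tr M_{n-1}M_n$.

Let $b_+>1$ and $b_-=-1/b_+$ be the roots of $b^2=Vb+1$, and let $e_\pm=(E-b_\pm,1)^T$. By \eqref{rec}, the commutator $[M_{n-1},M_n]=M_{n-1}M_nM_{n-1}^{-1}M_n^{-1}$ is inverted when $n$ increases by one. A computation for $n=0$ therefore gives
\begin{equation}\label{comm}
[M_{n-1},M_n]\,e_\pm=b_\pm^{2(-1)^n}e_\pm .
\end{equation}
In particular,
\begin{equation}\label{fricke}
\tr[M_{n-1},M_n]=x_{n-1}^2+x_n^2+z_n^2-x_{n-1}x_nz_n-2=2+V^2.
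\end{equation}

\subsection{Traces and rotation numbers}

We quote two facts which hold for all $\alpha$, $V$ and $E\in\Sigma$. First, $\min(|x_n|,|x_{n+1}|)\le2$ for $n\ge0$ \cite{BIST}. Second, by the Gordon-type estimate in \cite[Section 4]{DKL}, for every $\theta$ and every solution,
\begin{equation}\label{gordon}
\sum_{0\le j\le q_n}|U(j)|^2\ge c\,e^{cn}|U(0)|^2 .
\end{equation}

The universal cover $\widetilde{SL}(2,\R)$ acts on the universal cover $\R$ of the projective line $\R/\Z$. Translations by even integers are central and project to the identity matrix. The translation number $\rot$ is continuous, conjugation invariant and monotone for the pointwise order. It is an integer when $|\tr g|\ge2$, and
$$
\rot g^k=k\rot g,\qquad |\rot gh-\rot g-\rot h|\le1 .
$$
Lift $M_{-1}$ with $\rot M_{-1}=0$, lift $M_0$ continuously in $E$ with $\rot M_0=0$ for $E\ge2$, and lift the other $M_n$ by \eqref{rec}. By oscillation theory \cite{DS}, $\rot M_n(E)$ goes from $q_n$ to $0$ as $E$ increases, and
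$$
\rot M_n(E)/q_n\to\rho(E):=\NN((E,\infty)).
$$
The function $\rho$ is continuous, so it maps $\NN$ to Lebesgue measure on $[0,1]$.

\begin{lem}\label{basic}
Let $n\ge0$.

(i) $|x_n(E)|\le2+V$ for $E\in\Sigma$.

(ii) $|\rot M_n(E)-q_n\rho(E)|\le16q_n/q_{n+1}$ for $E\in\R$. In particular, $|x_n(E)|>2$ implies $\dist(q_n\rho(E),\Z)\le16/a_{n+1}$.

(iii) $\int\ln|x_n-y|\,d\NN\ge0$ for every $y\in\R$.
\end{lem}

\begin{proof}
(i) The case $n=0$ is clear. Suppose $n\ge1$ and $|x_n|>2$. The numbers $t_j=\tr M_{n-1}M_n^j$ satisfy $t_{j+1}+t_{j-1}=x_nt_j$, so $|t_j|$ is convex in $j$. It is at most $2$ at $j=0$ and $j=a_{n+1}$, hence at $j=1$. Write $x_{n-1}=2\cos\phi$ and $z_n=2\cos\phi'$. Then \eqref{fricke} reads $(x_n-2\cos(\phi+\phi'))(x_n-2\cos(\phi-\phi'))=V^2$, which gives (i).

(ii) Let $r_n=\rot M_n$ and $w_n=q_nr_{n-1}-q_{n-1}r_n$, so that $w_0=0$. From $|r_{n+1}-a_{n+1}r_n-r_{n-1}|\le1$ we get $|w_{n+1}|\le|w_n|+q_n$. Since $q_{j+2}\ge2q_j$, this gives $|w_{n+1}|\le4q_n$, that is, $|r_n/q_n-r_{n+1}/q_{n+1}|\le4/q_{n+1}$. Now sum from $n$ to infinity.

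(iii) The polynomial $x_n-y$ is monic. By the Thouless formula \cite{CL}, $\int\ln|E-z|\,d\NN(E)\ge0$ for each of its roots $z$.
\end{proof}

\subsection{Solutions and local dimensions}

Fix $\theta$ and $E$, and put
$$
\Po(\epsilon)=\int\frac{\epsilon^2\,d\mu_\theta(x)}{(x-E)^2+\epsilon^2}.
$$
For $A\ge1$ and $\eta>0$ we have $\Po(\epsilon)\le\Po(A\epsilon)\le A^2\Po(\epsilon)$ and
\begin{equation}\label{taub}
\mu_\theta(B(E,\epsilon))\le2\Po(\epsilon),\qquad
\Po(\epsilon^{1+\eta})\le\mu_\theta(B(E,\epsilon))+2\epsilon^{2\eta}\Po(\epsilon).
\end{equation}
Thus the lower local dimension at $E$ is positive if and only if $\Po(\epsilon)=O(\epsilon^c)$ for some $c>0$. If $\Po(\epsilon)=\epsilon^{\gamma+o(1)}$ with $\gamma<2$, then the local dimension exists and equals $\gamma$. The same holds for any probability measure in place of $\mu_\theta$.

Let $g(\cdot,i)$ be the solution with $g(i,i)=0$ and $g(i+1,i)=1$. For a finite interval $I$ with $|I|\ge2$, put
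$$
\|u\|_I^2=\sum_{j\in I}u(j)^2,\qquad
\Delta_I^2=\sum_{i,j\in I,\ i<j}g(j,i)^2,\qquad
\Gamma_I=\sup_u\frac{|U(0)|^2}{\|u\|_I^2},
$$
where the supremum is over nonzero solutions. By the Cauchy--Binet formula, $\Delta_I^2$ is the determinant of $\|u\|_I^2$ as a quadratic form in $U(p)$, for any $p$. The next lemma is a whole-line variant of the inequalities of \cite{JL,KKL}.

\begin{lem}\label{poisson}
Let $I\ni0,1$. Let $I_-\subset(-\infty,0]$ and $I_+\subset[1,\infty)$ be an initial and a final subinterval of $I$, with $|I_\pm|\ge2$. Then
$$
\Po(1/\Delta_I)\le2\Gamma_I,\qquad \Po\big(1/\min(\Delta_{I_-},\Delta_{I_+})\big)\ge\Gamma_I/10 .
$$
\end{lem}

\begin{proof}
Let $Q(\phi)=\|\phi\|^2+\epsilon^{-2}\|(H_\theta-E)\phi\|^2$. The variational formula for the inverse of a positive operator gives
$$
\Po(\epsilon)=\tfrac12\sum_{i=0,1}\sup_{0\ne\phi\in\ell^2}\phi(i)^2/Q(\phi).
$$
Given $\phi$, put $f=(H_\theta-E)\phi$, and let $u$ be the solution equal to $\phi$ at $0$ and $1$. Then
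\begin{equation}\label{volt}
\phi(j)=u(j)+\sum_{1\le i<j}g(j,i)f(i)\qquad(j\ge1),
\end{equation}
and symmetrically on the left. Hence $\|\phi-u\|_I\le\Delta_I\|f\|$. For $\epsilon=1/\Delta_I$ we get $\|u\|_I^2\le2Q(\phi)$, which proves the first inequality.

Conversely, let $u\ne0$ be a solution. Choose the solution $\tilde u$ orthogonal to $u$ on $I_+$ for which $g(j,i)=u(j)\tilde u(i)-\tilde u(j)u(i)$. Then $\Delta_{I_+}=\|u\|_{I_+}\|\tilde u\|_{I_+}$. Define $\phi$ on the right by \eqref{volt} with $f=-\chi_{I_+}\tilde u/\|\tilde u\|_{I_+}^2$. It vanishes beyond $I_+$, and
$$
\|f\|=\|u\|_{I_+}/\Delta_{I_+},\qquad\|\phi\|_{I_+}\le2\|u\|_{I_+}.
$$
Do the same on the left. For $\epsilon=1/\min(\Delta_{I_-},\Delta_{I_+})$ we obtain $Q(\phi)\le5\|u\|_I^2$, while $\phi=u$ at $0$ and $1$.
\end{proof}

\begin{cor}\label{zero}
For every $\theta$, the lower local dimension of $\mu_\theta$ is zero at $\mu_\theta$-a.e.\ $E$ satisfying
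$$
\limsup_{L\to\infty}\frac{\ln\min(\Delta_{[-L,0]},\Delta_{[1,L]})}{\ln L}=\infty .
$$
\end{cor}

\begin{proof}
Let $\boldsymbol\mu_\theta$ be the $2\times2$ spectral measure of $(\delta_1,\delta_0)$; its trace is $2\mu_\theta$. Let $Q_I$ be the matrix of $\|u\|_I^2$ as a form in $U(0)$. Then $\int\tr(Q_I\,d\boldsymbol\mu_\theta)=\sum_{j\in I}\|\delta_j\|^2=|I|$, so $\int\Gamma_I^{-1}d\mu_\theta\le|I|$. By the Borel--Cantelli lemma, for $\mu_\theta$-a.e.\ $E$ we have $\Gamma_{[-L,L]}\ge L^{-3}$ for all large $L$. Now apply Lemma \ref{poisson} and \eqref{taub}.
\end{proof}

\section{Adapted norms}\label{norms}

Call a one-sided or two-sided sequence $(M_n)$ in $SL(2,\R)$ \emph{admissible} if it satisfies \eqref{rec}, \eqref{fricke} and $|x_n|\le2+V$. Each $E\in\Sigma$ gives such a sequence. By \eqref{fricke}, the $z_n$ are bounded, and $M_{n-1}$, $M_n$ have no common eigenvector.

The Euclidean norms of determinant one on $\R^2$ form a hyperbolic plane. Along a geodesic, the sum of the squared Hilbert--Schmidt norms of $M_{n-1}$ and $M_n$ has the form $c_0+c_1e^{2t}+c_2e^{-2t}$. Here $c_1,c_2>0$, because there is no common eigenvector. So this sum has a unique minimizer, which we denote by $|\cdot|_n$. It depends continuously on the pair and is equivariant under conjugation.

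For $m\le n$, decompose the two $n$-blocks into $m$-blocks by the recursion for the words. For actual potentials we take $m\ge1$; for two-sided sequences the words are formal. Let $W(m,n)$ be the set of all the $m$-blocks so obtained. An element $w$ has an \emph{inner} type, its own, and an \emph{outer} type, that of the $n$-block. Let $T_w$ be the transfer matrix from the start of the $n$-block to the start of $w$, and let $\|T_w\|$ be its norm from $|\cdot|_n$ to $|\cdot|_m$. Then $\|T_w\|=\|T_w^{-1}\|\ge1$.

For $m\le l\le n$, the elements of $W(m,n)$ are the pairs $w=w'w''$ with $w'\in W(m,l)$, $w''\in W(l,n)$ and matching types, and $T_w=T_{w'}T_{w''}$. We then say that $w$ \emph{extends} $w'$. The set $W(n,n+1)$ has $a_{n+1}+2$ elements, with matrices $M_n^i$, $0\le i\le a_{n+1}$. Let $\zeta_n$ be the spectral radius of $M_n$. Then $\ln\zeta_n\le\sqrt V$, and $\zeta_n=1$ if $|x_n|\le2$.

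\begin{lem}\label{frame}
With a constant $C$ which stays bounded as $V\to0$, we have

(i) $\|M_{n-1}\|_n\le C$ and $\|M_n^i\|_n\le Ci\zeta_n^i$ for $i\ge1$;

(ii) $\max(|\det(v,M_{n-1}v)|,|\det(v,M_nv)|)\ge V^2|v|_n^2/C$ for all $v$;

(iii) $\|T_w\|\le CV^{-1}(a_{n+1}\zeta_n^{a_{n+1}})^{3/2}$ for $w\in W(n,n+1)$.
\end{lem}

\begin{proof}
(i) Suppose that minimizing pairs with bounded $x_{n-1},x_n,z_n$ had unbounded norms. After rescaling, a subsequence converges to a nonzero pair $(A,B)$ of minimal norm in its conjugacy class, with $A,B$ nilpotent and $\tr AB=0$. Such matrices are proportional, and a conjugation shrinks both. This is a contradiction. The bound for powers follows from the Cayley--Hamilton theorem.

(ii) Let $|v|_n=1$ and let $\eta$ be the maximum. In an orthonormal basis starting with $v$, both matrices are within $\eta$ of upper triangular ones. Hence $V^2=|\det(M_{n-1}M_n-M_nM_{n-1})|\le C\eta$.

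(iii) Put $A=a_{n+1}\zeta_n^{a_{n+1}}$. By (i), $\|M_{n+1}\|_n\le CA$. So (ii) at level $n+1$ gives $V^2|v|_{n+1}^2\le CA|v|_n^2$. Both norms have determinant one, so this also holds with the norms exchanged. Combine it with (i).
\end{proof}

From now on $\ell_n$ denotes any numbers with
\begin{equation}\label{ell}
\ell_n\ge1+\ln a_{n+1}+a_{n+1}\chi_{\{|x_n|>2\}},
\end{equation}
and $\Lambda_n=\ell_n+\dots+\ell_{n+4}$. Thus $\|T_w\|\le e^{C\ell_n}$ on $W(n,n+1)$. The following is a quasi-multiplicativity property in the sense of \cite{Fe}.

\begin{lem}\label{connect}
Let $A$ be a linear map defined on $(\R^2,|\cdot|_l)$, and $B$ a linear map into $(\R^2,|\cdot|_{l+5})$. There is $w\in W(l,l+5)$ with prescribed inner and outer types such that $\|AT_wB\|\ge e^{-C\Lambda_l}\|A\|\|B\|$.
\end{lem}

\begin{proof}
Both $(l+5)$-blocks begin with $s_{l+4}$. In that word, $(l+2)$-blocks start after the empty prefix, after $s_{l+2}$, and after $s_{l+3}$. Each $(l+2)$-block begins with $s_{l+1}$, which contains an $l$-block of the prescribed type, with matrix $T$ say. So $T$, $TM_{l+2}$ and $TM_{l+3}$ are all available as $T_w$.

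By Lemma \ref{frame}(i),(ii), for any unit covector $f$ and unit vector $v$ in $|\cdot|_{l+3}$, one of $|fv|$, $|fM_{l+2}v|$, $|fM_{l+3}v|$ is at least $c$. Apply this to the top singular directions of $AT$ and $B$. Removing $T$ and changing the norms costs at most $e^{C\Lambda_l}$.
\end{proof}

For $t\ge0$ define the partition function
$$
Z_{m,n}(t)=\sum_{w\in W(m,n)}\|T_w\|^{2t}.
$$
Clearly $Z_{m,n}\le Z_{m,l}Z_{l,n}$. In the following estimates the constants are locally uniform in $t$. Given $w'\in W(m,l)$ and $n\ge l+5$, connect $w'$ to each element of $W(l+5,n)$ by Lemma \ref{connect}. This gives
\begin{equation}\label{qm}
\sum_{w\in W(m,n)\text{ extends }w'}\|T_w\|^{2t}=e^{O(\Lambda_l)}\|T_{w'}\|^{2t}Z_{l,n}(t),
\qquad Z_{m,n}=e^{O(\Lambda_l)}Z_{m,l}Z_{l,n}.
\end{equation}
In the same way, connect each element of $W(m,n-5)$ to a vector $v$. For either type $s$ we get
\begin{equation}\label{qv}
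\sum_{w\in W(m,n)\text{ of outer type }s}|T_wv|_m^{2t}=e^{O(\Lambda_{n-5})}Z_{m,n}(t)\,|v|_n^{2t}.
\end{equation}

\section{Defect states and positivity of the dimension}\label{pos}

\subsection{The weight of the defect states}

By \eqref{sym}, $\ell^2(\Z)$ is the orthogonal sum of the $H_0$-invariant subspaces
$$
\HH^\pm=\{\psi:\ \psi(-1-j)=b_\pm\psi(j)\text{ for all }j\ge0\}.
$$
On $\HH^\pm$, the operator $H_0$ acts as the half-line operator with potential $b_\pm$ at $0$ and $v_0(j)$ at $j\ge1$. Put $\kappa=1/b_+$, $J_n=[0,\dist(q_n\alpha,\Z))$ and
$$
O_n=\{E\in\Sigma:\ x_n(E)^2>4+V^2/2\}.
$$

\begin{lem}\label{defect}
There are $a_*\ge6$ and $c>0$, depending only on $V$, with the following property. Let $n\ge2$, $a_{n+1}\ge a_*$ and $\theta\in J_n$. Let $\phi\in\HH^\pm$, with the sign $(-1)^n$, be supported in $[-q_n,q_n)$. Then $\|\chi_{O_n}(H_\theta)\phi\|^2\ge c\|\phi\|^2$.
\end{lem}

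\begin{proof}
Write $q=q_n$, $a=a_{n+1}$, $b=b_\pm$ and $e=e_\pm$. Let $\tilde H$ have the potential which is $s_ns_n\cdots$ on $[1,\infty)$ and satisfies \eqref{sym}. Consider its eigenvalue equation on $[0,q-1]$ with the boundary conditions
$$
u(-1)=bu(0),\qquad u(q)=u(q-1)/(b-v_0(q)).
$$
This is the eigenvalue problem of a symmetric $q\times q$ matrix. The conditions say that $U(0)$ and $U(q)$ are multiples of $e$. So at each eigenvalue $M_ne=\lambda e$ for some $\lambda$.

By \eqref{comm}, $M_{n-1}M_nM_{n-1}^{-1}e=\lambda b^{2(-1)^n}e=\lambda\kappa^{-2}e$. Since $\lambda\kappa^{-2}$ is an eigenvalue of $M_n$ different from $\lambda$, it equals $1/\lambda$. Thus $\lambda=\pm\kappa$ and $x_n^2=4+V^2$. Each eigenvector therefore extends, by $u(j+q)=\lambda u(j)$ for $j\ge0$, to an eigenfunction of $\tilde H$ in $\HH^\pm$.

Expand $\phi|_{[0,q)}$ in these orthogonal eigenvectors and extend each term. We get $\psi\in\HH^\pm$ which equals $\phi$ on $[-q,q)$ and has norm $\kappa^i\|\phi\|$ on the union of $[iq,(i+1)q)$ and its mirror image. Moreover $f(\tilde H)\psi=0$ for $f=x_n^2-4-V^2$.

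Since $\dist(j\alpha,\Z)\ge|J_n|$ for $0<|j|<q_{n+1}$, we have $v_\theta(j)=v_0(j)$ for $|j|\le q_{n+1}-2$. So the potentials of $H_\theta$ and $\tilde H$ agree for $|j|\le(a-1)q$. As $\deg f=2q$, the vector $f(H_\theta)\psi$ vanishes for $|j|\le(a-3)q$, and elsewhere it depends only on the values of $\psi$ at $|j|>(a-5)q$. By Lemma \ref{basic}(i), $\|f(H_\theta)\|\le C$. Hence $\|f(H_\theta)\psi\|\le C\kappa^a\|\phi\|$.

Let $\Pi=\chi_{O_n}(H_\theta)$. Since $|f|\ge V^2/2$ on $\Sigma\setminus O_n$, we have $\|(1-\Pi)\psi\|\le C\kappa^a\|\phi\|$. Therefore
$$
\|\phi\|^2=\langle\phi,\psi\rangle\le(1-\kappa^2)^{-1/2}\|\Pi\phi\|\|\phi\|+C\kappa^a\|\phi\|^2,
$$
and the lemma follows for large $a_*$.
\end{proof}

Let $\Delta_n$ be $\Delta_I$ for an interval carrying the word $s_n$, $n\ge2$. Then $1\le\Delta_n\le\Delta_{n+1}$, and
\begin{equation}\label{gain}
\Delta_{n+1}\ge e^{ca_{n+1}}\Delta_n\qquad\text{if }E\in O_n\text{ and }a_{n+1}\ge2 .
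\end{equation}
Indeed, let $Q$ be the matrix of the form $\|u\|_I^2$ for $s_n$, and let $N=M_n^{a_{n+1}-1}$. The form for $s_{n+1}$ dominates $Q+N^TQN$, whose determinant is at least $(\tr N)^2\det Q$.

\subsection{Proof of Theorem \ref{A} (i) and (iii)}

Let $\mu^\pm$ be the spectral measure of a unit vector $\phi^\pm\in\HH^\pm$ supported on $\{-1,0\}$. This vector is cyclic in $\HH^\pm$, so $\mu^++\mu^-$ is equivalent to $\mu_0$. Let $A_n^\pm$ be the sum of $a_{k+1}$ over those $2\le k<n$ with $(-1)^k=\pm1$ and $a_{k+1}\ge a_*$.

\smallskip
\noindent{\bf Claim:} If $\limsup A_n^\pm/\ln q_n=\infty$, then $\mu_0$ has lower local dimension zero at $\mu^\pm$-a.e.\ point.

\noindent$\lhd$ Restrict $n$ to a subsequence along which the ratio tends to infinity. Put $F_n=(A_n^\pm)^{-1}\sum a_{k+1}\chi_{O_k}$, summed over the same $k$, so that $0\le F_n\le1$. For a real polynomial $h$, the vector $h(H_0)\phi^\pm$ has finite support. By Lemma \ref{defect} and Fatou's lemma,
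$$
\int(\limsup F_n)\,h^2d\mu^\pm\ge\limsup\int F_nh^2d\mu^\pm\ge c\int h^2d\mu^\pm .
$$
Polynomials are dense in $L^2(\mu^\pm)$, so $\limsup F_n\ge c$ a.e. By \eqref{gain}, $\ln\Delta_n\ge cA_n^\pm F_n$. By \eqref{sym}, both $\Delta_{[-L,0]}$ and $\Delta_{[1,L]}$ are at least $\Delta_n$ for $L=q_n+1$. Corollary \ref{zero} applies. \hfill$\rhd$
\smallskip

Let $m_n=(a_1+\dots+a_n)/n$. Then $\ln q_n\le n\ln(1+m_n)$ and $A_n^++A_n^-\ge n(m_n-a_*)-a_1-a_2$. If $m_n$ is unbounded, the Claim applies to at least one sign, so $\dim_H\mu_0=0$. Together with the theorem of \cite{DKL}, this proves (i).

For Lebesgue a.e.\ $\alpha$ we have $\ln q_n=O(n)$. Also $A_n^\pm/n\to\infty$ for both signs, since the Gauss map is mixing and $a_1$ has infinite mean. So the lower local dimension of $\mu_0$ vanishes $\mu_0$-a.e., and $\mu_0$ is carried by a set of dimension zero \cite[Chapter 10]{Fa}. The same is true of the equivalent measures $\mu_{j\alpha}$, $j\in\Z$.

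Let $\mathcal U_m$ be the weakly open set of probability measures which give mass greater than $1-2^{-m}$ to some finite union of open intervals $I_i$ with $\sum|I_i|^{1/m}<2^{-m}$. A measure is carried by a set of dimension zero exactly when it belongs to every $\mathcal U_m$. Each $v_\theta(j)$ is right continuous in $\theta$, hence so is $\mu_\theta$. Therefore $\{\theta:\mu_\theta\in\mathcal U_m\}$ contains an open interval to the right of each $j\alpha$, and has dense interior. This proves (iii). \qed

\subsection{Proof of Theorem \ref{A} (ii)}

Here constants may also depend on $\alpha$ and $K$. Put
$$
D_n=\{E:\dist(q_n\rho(E),\Z)\le16/a_{n+1}\},\qquad \xi_n=a_{n+1}\chi_{D_n}.
$$
By Lemma \ref{basic}(ii), $O_n\subset D_n$, and we may take $\ell_n=1+\ln a_{n+1}+\xi_n$. In the variable $\rho$, the set $D_n$ consists of intervals of length $32/(a_{n+1}q_n)\ge1/q_{n+1}$ centred on $\Z/q_n$. An interval of length $l\ge1/q_m$ meets at most $34lq_m$ of the intervals of $D_m$. By induction, for distinct indices,
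\begin{equation}\label{indep}
\NN(D_{n_1}\cap\dots\cap D_{n_r})\le\prod_{i=1}^r\frac{C}{a_{n_i+1}} .
\end{equation}

\emph{The divergent case.} Let $n\ge2$ and $a_{n+1}\ge a_*$. The vectors allowed in Lemma \ref{defect} form a space of dimension $q_n$, and the intervals $J_n+j\alpha$, $-q_n\le j<q_n$, are disjoint. Hence
$$
\NN(O_n)\ge\int_{J_n}\sum_{-q_n\le j<q_n}\|\chi_{O_n}(H_\theta)\delta_j\|^2d\theta\ge cq_n|J_n|\ge c/a_{n+1}.
$$
If \eqref{series} fails for all $K$, there is a subsequence along which $a_{n+1}/\ln q_n\to\infty$ and $\sum1/a_{n+1}=\infty$. Along it, \eqref{indep} gives $\NN(O_n\cap O_m)\le C\NN(O_n)\NN(O_m)$ for $n\ne m$. By the second moment form of the Borel--Cantelli lemma, the upper limit $O$ of these sets has $\NN(O)>0$.

The condition $\mu_\theta(O)>0$ is invariant under $\theta\mapsto\theta+\alpha$, so it holds for a.e.\ $\theta$. For $L=3q_{n+1}$, both $[-L,0]$ and $[1,L]$ contain a copy of $s_{n+1}$, and $\ln L=o(a_{n+1})$ along our subsequence. By \eqref{gain} and Corollary \ref{zero}, $\dim_H\mu_\theta=0$ for a.e.\ $\theta$.

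\emph{The convergent case.} We first show that for $\NN$-a.e.\ $E$,
\begin{equation}\label{xi}
\sum_{k\le n}\xi_k\le C\ln q_n\qquad\text{for all large }n,
\end{equation}
with $C$ independent of $E$. By \eqref{series} and \eqref{indep}, almost surely only finitely many $k$ with $a_{k+1}>K\ln q_k$ contribute.

For $R=2^j$, let $S_j$ be the sum of $\xi_k$ over the indices with $\ln q_k\le R$ and $a_{k+1}\le KR$. There are $O(R)$ such indices, and $O(R/j)$ of them have $a_{k+1}>\sqrt R$. Put $\lambda=(\ln j)/(KR)$. Then $e^{\lambda a_{k+1}}$ is at most $j$ for all these indices, and is bounded when $a_{k+1}\le\sqrt R$. Expanding the product and using \eqref{indep}, we get
$$
\int e^{\lambda S_j}d\NN=\int\prod_k\big(1+(e^{\lambda a_{k+1}}-1)\chi_{D_k}\big)d\NN
\le\exp\Big(C\lambda\sum_ke^{\lambda a_{k+1}}\Big)\le e^{C_1\lambda R}.
$$
So $\NN(S_j>(C_1+2K)R)\le j^{-2}$, and \eqref{xi} follows.

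Fix $E\in\Sigma$ satisfying \eqref{xi}, any $\theta$, and a large $L$ with $q_n\le L<q_{n+1}$. The interval $I=[-L,L+1]$ meets a bounded number of $(n+1)$-blocks. So a transfer matrix between two of its sites is a product of boundedly many factors $M_{n-1}$ and $M_n^i$, with $i\le\min(a_{n+1},2L+2)$, and of two transfer matrices over prefixes of $n$-blocks, or of their inverses. By Lemma \ref{frame} and \eqref{xi}, its norm is at most $L^C$. Hence $\Delta_I\le L^C$.

Now let $|U(0)|=1$ and $B(r)=\sum_{|j|\le r}|U(j)|^2$. Suppose $k\ge2$ and $\xi_k=0$, so that $|x_k|\le2$. Every site lies in a copy of $s_{k+1}$ or of $s_ks_{k+1}$, and both are prefixes of $s_ks_k\cdots$. Let $N$ be a multiple of $q_k$ with $4N\le q_{k+1}$. For each $j$, the Cayley--Hamilton theorem gives, with one of the two signs,
$$
U(j)=\tr(M_k^{N/q_k})\,U(j\pm N)-U(j\pm2N).
$$
The trace has modulus at most $2$. Summing the squares over $|j|\le N/3$, we obtain $B(3N)\ge\frac98B(N/3)$. Apply this with $N=3\cdot9^iq_k$, $i\ge0$. It follows that
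$$
\ln B(L)\ge c\sum_{0\le k\le n,\ \xi_k=0}\ln\frac{\min(q_{k+1},L)}{q_k}-Cn .
$$
Without the restriction $\xi_k=0$ the sum equals $\ln L$. The omitted terms add up to at most $\sum_{k\le n}\ln(1+\xi_k)$, which by \eqref{xi} is at most $\frac12\ln L+Cn$. Thus $\ln B(L)\ge c\ln L-Cn$. By \eqref{gordon}, also $\ln B(L)\ge cn-C$. A convex combination gives $B(L)\ge L^c$, so $\Gamma_I\le2L^{-c}$.

Lemma \ref{poisson} now yields $\Po(L^{-C})\le4L^{-c}$ for all large $L$. So the lower local dimension of $\mu_\theta$ at $E$ is at least $c/C$. A set of full $\NN$-measure has full $\mu_\theta$-measure for a.e.\ $\theta$, and the proof is complete. \qed

\section{A comparison lemma and the stationary model}\label{comp}

Fix a two-sided sequence $a\in\N^\Z$. A \emph{linear orbit} is a real sequence with $y_{j+1}=a_{j+1}y_j+y_{j-1}$. It is \emph{even} if its values lie in $2\Z$. Linear orbits modulo even ones form a torus. Any two consecutive values are coordinates on it, and we give it the Haar probability measure.

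For $k\in\Z$, consider the Sturm Hamiltonian with frequency $\alpha_k=[a_{k+1},a_{k+2},\dots]$. Shift its indices by $k$, and write $M_j^k$, $q_j^k$ $(j\ge k-1)$ and $\rho_k$ for its data. Thus $q^k$ is the linear orbit with $q^k_{k-1}=0$ and $q^k_k=1$. The linear orbit $\sigma^k$ with $\sigma^k_{k-1}=1$ and $\sigma^k_k=-\alpha_k$ satisfies $|\sigma_j^k|\le1/q^k_{j+1}$ for $j\ge k-1$.

Given a point $\omega$ of the torus, let $\hat\omega_{k-1}\in[0,2)$ represent $\omega_{k-1}$, and put $r_k=\omega_k+\alpha_k\hat\omega_{k-1}$. Then $r_k$ is uniformly distributed modulo $2$, and
\begin{equation}\label{shadow}
\omega\equiv r_kq^k+\hat\omega_{k-1}\sigma^k\pmod2 .
\end{equation}
Almost surely there is a unique $E_k$ with $\rho_k(E_k)=\dist(r_k,2\Z)$. Its law is the density of states measure of $\alpha_k$. For $n\ge k$, let $X_n^k$ be the triple $(x_{n-1},x_n,z_n)$ of the matrices $M_j^k(E_k)$.

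\begin{lem}\label{compare}
For every $a$ and all $k'<k\le n$, we have $\int|X_n^k-X_n^{k'}|\,d\omega\le C/q_n^k$.
\end{lem}

\begin{proof}
Fix $m>n$ and put $Q=q_m^k$. We place both sequences of matrices, after a small change of the energies, on a single curve, and bound the variation of the traces along that curve.

\emph{Step 1: the curve.} A \emph{matrix orbit} is a sequence in $\widetilde{SL}(2,\R)$ satisfying \eqref{rec} and \eqref{fricke}. Let $R_t$ be the translation by $t$, a lift of the rotation by $\pi t$. Let $D$ be positive diagonal with $\tr D^2=2+V^2$. Define a matrix orbit $h(t)$ by $h_m=R_{1/2}$ and $h_{m-1}=DR_t$.

Every matrix orbit $g$ with $\rot g_m=1/2$ is conjugate to some $h(t)$. Indeed, conjugate $g_m$ to $R_{1/2}$. The commutator trace then equals $\|g_{m-1}\|_{HS}^2$, so $g_{m-1}=R_{t'}DR_{t''}$, and we conjugate by $R_{t'}$.

Use $h_{j-1}=h_{j+1}h_j^{-a_{j+1}}$ and descending induction. It shows that the maps $h_j(t)$, $j<m$, are alternately increasing and decreasing in $t$. It also shows that their matrix entries are trigonometric polynomials in $\pi t$ of degree at most $q_m^{j+1}$, and that $h_j(t+2)$ is $h_j(t)$ translated by $\pm2q_m^{j+1}$. Therefore
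$$
f(t):=\rot h_{k-1}(t)\quad\text{is monotone, and}\quad f(t+2)=f(t)\pm2Q .
$$
Let $Y(t)$ be the triple of arctangents of $x_{n-1},z_n,x_n$ along $h(t)$. A nonconstant trigonometric polynomial of degree $N$ takes each value at most $2N$ times in a period. So the variation of $Y$ on $[0,2]$ is at most $Cq_m^n$.

\emph{Step 2: moving to the curve.} Represent $\omega$ by a linear orbit with $|\omega_m-1/2|\le1$. Subtract $\hat\omega_{k-1}\sigma^k$, and add a multiple of $q^k$ to make the value at $m$ equal to $1/2$. The resulting linear orbit $y$ satisfies
$$
y_{k-1}=2i\in2\Z,\qquad \dist(y_k-r_k,2\Z)\le3/Q,\qquad |y_j-\omega_j|\le5\quad(k-1\le j\le m).
$$
The residue of $i$ modulo $Q$ determines $y$ up to an even orbit. Hence each residue has probability at most $3/Q$.

Write $y=\pm rq^k+y^0$ with $r\in[0,1]$ and $y^0$ even. Choose $E$ with $\rot M^k_m(E)=Qr$. By Lemma \ref{basic}(ii), $|\rho_k(E)-r|\le16/Q$ and $|\rot M_j^k(E)-q_j^kr|\le32$ for $k-1\le j\le m$. In particular, $E\to E_k$ almost surely as $m\to\infty$.

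If the sign is minus, conjugate the $M_j^k(E)$ by $\operatorname{diag}(1,-1)$, which reverses $\rot$. Then translate the $j$-th term by $y^0_j$. We obtain a matrix orbit $g$, with the same traces, such that
$$
\rot g_m=1/2,\qquad\rot g_{k-1}=2i,\qquad|\rot g_j-\omega_j|\le37\quad(k-1\le j\le m).
$$
The same construction for $k'$ gives a matrix orbit $g'$.

\emph{Step 3: averaging.} By Step 1, $g$ and $g'$ are conjugate to $h(t)$ and $h(t')$, where $t$ and $t'$ both lie in the interval $I_i=\{t:|f(t)-2i|\le74\}$. Each real number lies in at most $75$ of the intervals $I_i$, $i\in\Z$, and $I_{i+Q}=I_i\pm2$. Hence
$$
\int|Y(t)-Y(t')|\,d\omega\le\frac3Q\sum_{i=0}^{Q-1}\operatorname{Var}(Y;I_i)\le\frac{Cq_m^n}{q_m^k}\le\frac{C}{q_n^k}.
$$
Let $m\to\infty$. The limiting traces are bounded by Lemma \ref{basic}(i) and \eqref{fricke}, so the arctangents can be removed.
\end{proof}

Now distribute $a$ according to the natural extension of $G$. Let $\PP$ be the joint law of $(a,\omega)$, and $\EE$ the expectation. The shift of indices preserves $\PP$.

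\begin{lem}
The shift is ergodic.
\end{lem}

\begin{proof}
Expand an invariant $L^2$ function in characters of the torus. The modulus of the nonconstant coefficients is a square integrable function on $\N^\Z\times(\Z^2\setminus0)$, invariant under the induced measure preserving map.

Along each orbit of this map the $\Z^2$ coordinate tends to infinity. Indeed, write a nonzero integer form in $(y_{-1},y_0)$ in terms of $(y_{n-1},y_n)$. Its value on $\sigma^0$ is nonzero, since $\alpha_0$ is irrational, while $\sigma^0_n\to0$. By Poincar\'e recurrence, the nonconstant coefficients vanish. The constant coefficient is an invariant function of $a$, hence constant.
\end{proof}

Since $q_n^k$ grows at least exponentially in $n-k$, Lemma \ref{compare} shows that
$$
X_n=\lim_{k\to-\infty}X_n^k
$$
exists almost surely, and that $|X_n-X_n^0|\to0$ almost surely as $n\to\infty$. The process $(X_n)$ is stationary. By Lemma \ref{frame}(i) and compactness, it is the sequence of traces of a two-sided admissible sequence. That sequence is unique up to conjugation in $GL(2,\R)$, because the traces determine an absolutely irreducible pair. We call it the \emph{stationary model}.

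By Lemma \ref{basic}(ii) and \eqref{shadow}, the choice
\begin{equation}\label{ell2}
\ell_n=1+\ln a_{n+1}+a_{n+1}\chi_{\{\dist(\omega_n,\Z)\le18/a_{n+1}\}}
\end{equation}
satisfies \eqref{ell} for every $X_n^k$, and hence for $X_n$. This process is stationary. It is integrable, because its last term has mean at most $36$. Finally, Lemma \ref{basic}(iii) and Fatou's lemma give, in the stationary model,
\begin{equation}\label{pot}
\EE\ln|x_0-y|\ge0\qquad(y\in\R).
\end{equation}
In particular, almost surely no $x_n$ vanishes.

\section{The pressure function}\label{press}

Throughout this section we work in the stationary model. By Kingman's theorem,
$$
P(t)=\lim_{n\to\infty}\frac1n\ln Z_{0,n}(t)
$$
exists almost surely and in $L^1$, and is not random. By submultiplicativity and \eqref{qm},
\begin{equation}\label{bdd}
nP(t)\le\EE\ln Z_{0,n}(t)\le nP(t)+C,
\end{equation}
locally uniformly in $t$. The function $P$ is convex and nondecreasing. We have $P(0)=\lim\frac1n\ln q^0_n>0$, and $P(t)\le tP(1)$ for $t\ge1$.

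\subsection{Differentiability}

\begin{prop}\label{diff}
$P$ is differentiable on $(0,\infty)$.
\end{prop}

\begin{proof}
We adapt Landau's argument against phase coexistence in one dimension. Suppose the one-sided derivatives at $t$ are $y_-<y_+$. Put $Y(w)=\ln\|T_w\|^2$, and let $G_{m,n}$ be the probability on $W(m,n)$ proportional to $e^{tY}$.

\smallskip
\noindent{\bf Claim:} There is $c_0>0$ such that, for every $\eta>0$, either sign and all large $n$, with probability at least $0.9$ we have $G_{0,n}(|Y/n-y_\pm|<\eta)\ge c_0$.

\noindent$\lhd$ We treat $y_+$; for $y_-$ use negative $s$. For $s>0$ put
$$
f_n(s)=\ln\int e^{s(Y/n-y_+)}dG_{0,n}=\ln Z_{0,n}(t+s/n)-\ln Z_{0,n}(t)-sy_+ .
$$
By \eqref{bdd}, $\EE f_n(s)\ge-C$ for large $n$, with $C$ independent of $s$. By convexity, the slope of $\ln Z_{0,n}$ on $[t,t+s/n]$ is at most its slope on any longer interval $[t,t+h]$. Letting $n\to\infty$ and then $h\to0$ shows that $\EE\max(f_n(s),0)\to0$.

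So for large $n$, with probability at least $0.9$, both $f_n(s)\ge-20C$ and $f_n(2s)\le1$. Split the integral at $Y/n-y_+=\pm\eta$, and use the Cauchy--Schwarz inequality on the middle part:
$$
e^{-20C}\le e^{-s\eta}+e^{1-s\eta}+\big(e\,G_{0,n}(|Y/n-y_+|<\eta)\big)^{1/2}.
$$
It remains to take $s$ large. \hfill$\rhd$
\smallskip

Fix an integer $J$ and $\eta<(y_+-y_-)/(4J)$. Let $0<i<J$ and $m=\lfloor in/J\rfloor$. For large $n$, with probability at least $0.7$, the conclusion of the Claim holds for $y_+$ on $W(0,m)$ and for $y_-$ on $W(m+5,n)$, and also $\Lambda_m\le10\,\EE\Lambda_0$. Join the two families by Lemma \ref{connect}, and use $Z_{0,n}\le e^{C\Lambda_m}Z_{0,m}Z_{m+5,n}$. On that event,
$$
G_{0,n}\Big(\Big|\frac Yn-\frac iJy_+-\frac{J-i}Jy_-\Big|<2\eta\Big)\ge c_1,
$$
with $c_1>0$ independent of $J$. These subsets of $W(0,n)$ are disjoint for different $i$. Taking expectations gives $0.7(J-1)c_1\le1$, which is false for large $J$.
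\end{proof}

\subsection{Strict convexity}

We need an algebraic lemma.

\begin{lem}\label{alg}
Suppose $x_{-1}x_0\ne0$, and let $A,R$ be nonzero symmetric matrices. Let $T$ run over the transfer matrices from the beginning of the infinite word $\lim s_k$ to the starts of its $0$-blocks of one given type. Then $\tr(ATRT^T)$ is not constant.
\end{lem}

\begin{proof}
The group generated by $M_{-1},M_0$ acts on symmetric matrices by $T\cdot R=TRT^T$, preserving the nondegenerate form $\det$. This action is irreducible. Otherwise some line $\R R_0$ is invariant. If $\det R_0\ge0$, the commutator has trace $2$. If $\det R_0<0$, the generators permute two lines of $\R^2$; one of them must exchange the lines, and so has trace zero. Both cases are excluded.

Suppose the function is constant. Every $2$-block begins with $s_1$, which contains both types of $0$-blocks. After replacing $A$ by a congruent matrix, the function is therefore constant on the starts of all $2$-blocks. For $n\ge2$, let $\mathcal Y_n$ be the span of the matrices $T\cdot R-R$ over the starts $T$ of $n$-blocks. These spaces decrease, so they equal one space $\mathcal Y$ for large $n$, and $\mathcal Y$ is orthogonal to $A$.

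If $T$ is the start of an $(n+2)$-block, then $M_nT$ and $M_{n+1}T$ are starts of $n$-blocks. Hence $M_n$ and $M_{n+1}$ map $\mathcal Y_{n+2}$ into $\mathcal Y_n$. They generate the whole group, so $\mathcal Y$ is invariant, and $\mathcal Y=0$. But then $M_n$ and $M_{n+1}$ fix $R$, contradicting irreducibility.
\end{proof}

\begin{prop}\label{convex}
$P$ is strictly convex on $[0,\infty)$.
\end{prop}

\begin{proof}
Let $0\le t_1<t_2$, with midpoint $\bar t$. For $l\le n$ and $w'\in W(0,l)$, let $K_i(w')$ be the sum of $\|T_w\|_{HS}^{2t_i}$ over the extensions $w\in W(0,n)$ of $w'$. Put
$$
\Phi_l=\sum_{w'\in W(0,l)}\sqrt{K_1(w')K_2(w')} .
$$
By the Cauchy--Schwarz inequality, $\Phi_l$ is nonincreasing in $l$, and
$$
Z_{0,n}(\bar t)\le\Phi_n\le\Phi_0\le C\sqrt{Z_{0,n}(t_1)Z_{0,n}(t_2)}.
$$
For $w\in W(l,l+k)$ compatible with $w'$, put $\pi_i(w)=K_i(w'w)/K_i(w')$. These are probability vectors.

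It suffices to find $k$, $\eta>0$ and an event $\mathcal G$ of positive probability with the following property: whenever the $l$-th shift of $(a,\omega)$ lies in $\mathcal G$,
\begin{equation}\label{aff}
\sum_w\sqrt{\pi_1(w)\pi_2(w)}\le1-\eta\qquad\text{for all }w'\text{ and all }n\ge l+k+5 .
\end{equation}
Indeed, then $\Phi_{l+k}\le(1-\eta)\Phi_l$ for these $l$. Using $l=k,2k,\dots$ and taking expectations of logarithms, we get
$$
P(\bar t)\le\tfrac12(P(t_1)+P(t_2))+k^{-1}\PP(\mathcal G)\ln(1-\eta).
$$

\emph{The case $t_1=0$, $t_2=1$.} Let $s$ denote the outer type of $w$. Then $\pi_1(w)$ is proportional to a number $N_s\ge0$, and $\pi_2(w)$ is proportional to $\tr(AT_wR_sT_w^T)$, with $A$ and $R_s$ positive semidefinite.

For $k\ge5$, let $\vartheta_k$ be the supremum of the sum in \eqref{aff} over all vectors of this form on $W(0,k)$. Here we allow either inner type, any $A\ne0$, and any nonzero pairs $(N_s)$ and $(R_s)$. The normalizing constants are nonzero by Lemma \ref{connect}, so by compactness the supremum is attained.

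If $\vartheta_k=1$, then $\pi_1=\pi_2$ for some such data. Choose $s$ with $N_s>0$. Then $R_s\ne0$, and $\tr(AT_wR_sT_w^T)$ is constant over the $0$-blocks of one type in the prefix $s_{k-1}$. If this happened for all $k$, normalized limits of $A$ and $R_s$ would contradict Lemma \ref{alg}. So almost surely $\vartheta_k<1$ for some $k$. Hence $\mathcal G=\{\vartheta_k\le1-\eta\}$ has positive probability for suitable $k$ and $\eta$.

\emph{The general case.} By \eqref{qm} at $t=0,\frac12,1$,
$$
\Big(\frac{\max_w\|T_{w'w}\|}{\min_w\|T_{w'w}\|}\Big)^2\ge e^{-C\Lambda_l}\,\frac{Z_{l,l+k}(0)Z_{l,l+k}(1)}{Z_{l,l+k}(1/2)^2}.
$$
By the first case, the right side tends to infinity in probability as $k\to\infty$. By \eqref{qm} at level $l+k$,
$$
\pi_2(w)/\pi_1(w)=\gamma\,e^{O(\Lambda_{l+k})}\|T_{w'w}\|^{2(t_2-t_1)},\qquad
\pi_i(w)\ge e^{-C(\ell_l+\dots+\ell_{l+k+4})},
$$
where $\gamma$ does not depend on $w$. Fix $k$ large. On an event of positive probability, for all $w'$ and $n$, the ratio $\pi_2/\pi_1$ takes two values differing by a factor of at least $2$, and all $\pi_i(w)$ exceed a fixed positive number. This gives \eqref{aff}.
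\end{proof}

\section{From the stationary model to the spectral measures}\label{global}

\subsection{Regular energies}

Call $E\in\Sigma$ \emph{regular} if its admissible sequence satisfies \eqref{ell} with $\ell_n=o(n)$, and $\frac1n\ln Z_{1,n}(t)\to P(t)$ for all $t\ge0$.

\begin{lem}\label{regular}
For $G$-a.e.\ $\beta$ and every $\alpha$ which has $\beta$ among its Gauss iterates, $\NN$-a.e.\ energy is regular.
\end{lem}

\begin{proof}
Let $\beta=[a_1,a_2,\dots]$. Change finitely many $a_j$ with $j\le0$, so that $\alpha$ becomes $\alpha_{-p}$ for the modified sequence. Keep $(\omega_{-1},\omega_0)$ fixed. The energy $E_{-p}$ has law $\NN$; we mark its data with a tilde. The modification does not affect $X_n^0$ or \eqref{ell2} for $n\ge0$. Lemma \ref{compare}, applied to both sequences, gives $|\tilde X_n-X_n|\to0$ almost surely. Also $\ell_n=o(n)$ almost surely, by integrability.

Fix $t$ and $k\ge5$. The quantity $\ln Z_{j,j+k}(t)$ is a continuous function of $X_j$ and $a_{j+1},\dots,a_{j+k}$, and $X_j$ ranges over a compact set. So $|\ln\tilde Z_{j,j+k}-\ln Z_{j,j+k}|$ tends to zero along any sequence of $j$ on which $\ell_j+\dots+\ell_{j+k-1}$ is bounded. It is always at most $C$ times this sum. By the ergodic theorem, its Ces\`aro means tend to zero.

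Cut $[1,n]$ into pieces of length $k$ and apply \eqref{qm} to both sequences. Almost surely,
$$
\limsup_n\frac1n|\ln\tilde Z_{1,n}-\ln Z_{1,n}|\le\frac Ck\lim_{N\to\infty}\frac1N\sum_{i<N}\Lambda_{1+ik}.
$$
The right side has mean $O(1/k)$, so the left side vanishes almost surely. There are countably many modifications and rational $t$, and the other $t$ follow by monotonicity. Restoring the first $p$ levels changes $\ln\tilde Z$ by a bounded amount. Fubini's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{B} (i)--(iv)}

Fix $\alpha$ as in Lemma \ref{regular} and a regular energy $E$. The terms $o(n)$ below may depend on $E$ and $t$, but not on the phase, the block or the solution. The $1$-blocks have bounded length. So by \eqref{qv}, for any $n$-block $B$ starting at $p$ and any $t>0$,
\begin{equation}\label{key}
\sum_{j\in B}|u(j)|^{2t}=e^{nP(t)+o(n)}|U(p)|_n^{2t}.
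\end{equation}
The same holds for the sum of $|U(j)|^{2t}$ over $p\le j<p+|B|$. By Lemma \ref{frame}(i), the values of $|U|_n$ at the starts of adjacent $n$-blocks are comparable.

(iii) Choose $n$ with $2q_n\le|I|<2q_{n+1}$. Then $I$ contains an $n$-block, starting at $p$ say, and is covered by at most three $(n+2)$-blocks. By Lemma \ref{frame}, the values of $|U|_{n+2}$ at their starts are $e^{o(n)}|U(p)|_n$. Hence \eqref{key} holds with $I$ in place of $B$. Since $\ln|I|=nP(0)+o(n)$, (iii) follows.

For (i) and (ii), let $T_n(\theta)$ be the transfer matrix from the start of the $n$-block containing the site $1$ to the position $0$. Take its norm from $|\cdot|_n$ to the standard norm. Let $I$ consist of this block and its two neighbours $I_\pm$. By \eqref{key} with $t=1$, the numbers $\Delta_I$ and $\Delta_{I_\pm}$ are $e^{nP(1)+o(n)}$, and $\Gamma_I=e^{-nP(1)+o(n)}\|T_n(\theta)\|^2$. Lemma \ref{poisson} gives, uniformly in $\theta$,
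\begin{equation}\label{main}
\Po(e^{-nP(1)})=e^{-nP(1)+o(n)}\|T_n(\theta)\|^2 .
\end{equation}

Let $F_{s,0}$ be the set of phases for which an $n$-block of type $s$ starts at $0$. The sets $F_{s,j}=F_{s,0}+j\alpha$, $0\le j<|s|$, partition the circle, and $T_n(\theta)$ equals a fixed matrix $T_{s,j}$ on $F_{s,j}$. By \eqref{key}, for either type,
\begin{equation}\label{floors}
\sum_j\|T_{s,j}\|^{2t}=e^{nP(t)+o(n)} .
\end{equation}

(ii) The larger of the measures of the two sets $F_{s,0}$ lies between $1/(2q_n)$ and $1/q_{n-1}$. Integrate \eqref{main} over $\theta$ and use \eqref{floors}. The function $\Po$ formed with $\NN$ then equals $e^{-nP(0)+o(n)}$ at $\epsilon=e^{-nP(1)}$. By \eqref{taub}, the local dimension of $\NN$ at $E$ is $P(0)/P(1)$.

(i) Disintegrate $d\theta\,d\mu_\theta(E)=dm_E(\theta)\,d\NN(E)$, with probability measures $m_E$. Let $R_s(E)\ge0$ be the density of $\frac12\int_{F_{s,0}}\boldsymbol\mu_\theta\,d\theta$ with respect to $\NN$. For $\theta\in F_{s,0}$, the eigenvalue equation gives $d\boldsymbol\mu_{\theta+j\alpha}=T_{s,j}\,d\boldsymbol\mu_\theta\,T_{s,j}^T$. Hence, for $\NN$-a.e.\ $E$ and all $n,s,j$,
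$$
m_E(F_{s,j})=\tr(T_{s,j}R_sT_{s,j}^T).
$$
Write $R_s=v_1v_1^T+v_2v_2^T$. Summing over $j$ and using \eqref{key}, we get $|v_1|_n^2+|v_2|_n^2\le e^{-nP(1)+o(n)}$. Therefore $m_E(F_{s,j})\le e^{-nP(1)+o(n)}\|T_{s,j}\|^2$. By \eqref{floors},
$$
\int\|T_n(\theta)\|^{2h}dm_E(\theta)\le e^{n(P(1+h)-P(1))+o(n)}\qquad(|h|<1).
$$
Apply Markov's inequality with small $h$ of either sign. By Proposition \ref{diff}, for each $\eta>0$ the set where $|\frac1n\ln\|T_n(\theta)\|^2-P'(1)|>\eta$ has exponentially small $m_E$-measure. So $\frac1n\ln\|T_n(\theta)\|^2\to P'(1)$ for $m_E$-a.e.\ $\theta$.

Consequently, for a.e.\ $\theta$, this convergence holds at $\mu_\theta$-a.e.\ $E$, and these energies are regular. At such energies \eqref{main} gives $\Po(\epsilon)=\epsilon^{\delta_V+o(1)}$. Now (i) follows from \eqref{taub}.

(iv) The identity follows from $\tau'(1)=(P(1)-P'(1))/P(0)$. Since $P$ is nondecreasing and strictly convex,
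$$
0<P(1)-P(0)<P'(1)<P(2)-P(1)\le P(1).
$$
These inequalities say that $0<\delta_V<d_V<1$. \qed

\section{Asymptotic behavior at weak coupling}\label{asym}

We prove Theorem \ref{B}(v). In the stationary model put $Y=\max_{w\in W(0,1)}\ln\|T_w\|$. Then
$$
0\le P(t)-P(0)\le2t\,\EE Y,\qquad 0\le P'(1)\le P(2)-P(1),
$$
and $P(0)$ does not depend on $V$. So it suffices to show that $\EE Y\to0$.

By \eqref{pot}, any weak limit of the laws of $x_0$ as $V\to0$ is a probability measure $\nu$ on $[-2,2]$ with $\iint\ln|x-y|\,d\nu\,d\nu\ge0$. This interval has logarithmic capacity one. So $\nu$ is its equilibrium measure, and $\int\ln(4-x^2)\,d\nu=0$. Put $e_j=|4-x_j^2|$. By \eqref{pot}, $\EE\ln e_0\ge0$. Therefore, for $R>0$,
$$
\limsup_{V\to0}\EE\max(-\ln e_0-R,0)\le\int\max(\ln(4-x^2),-R)\,d\nu .
$$
The right side tends to zero as $R\to\infty$. It follows that $\PP(e_0<\sqrt V)=o(1/|\ln V|)$.

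Let $\mathcal G$ be the event that $e_j\ge\sqrt V$ for $j=-1,0,1$. Since $|x_j|\le2+V$, for small $V$ the three matrices $M_j$ are elliptic on $\mathcal G$. Let $f_j$ be their fixed points in the hyperbolic plane. The commutator of two elliptic elements satisfies
$$
V^2=\tr[M_{j-1},M_j]-2=\tfrac14e_{j-1}e_j\sinh^2d(f_{j-1},f_j).
$$
So $d(f_{j-1},f_j)\le2\sqrt V$ for $j=0,1$. The Hilbert--Schmidt norm of an elliptic element increases with the distance from its fixed point. Hence $|\cdot|_j$ lies on the segment $[f_{j-1},f_j]$. Thus $|\cdot|_0$ and $|\cdot|_1$ are within $2\sqrt V$ of $f_0$, which is fixed by all powers of $M_0$. We get $Y\le2\sqrt V$ on $\mathcal G$.

On the complement we use Lemma \ref{frame}(iii), whose constant is bounded as $V\to0$:
$$
\EE Y\le2\sqrt V+C\,\EE\big[(|\ln V|+\ln a_1)\chi_{\mathcal G^c}\big]+C\sqrt V\,\EE\big[a_1\chi_{\{|x_0|>2\}}\big].
$$
The last expectation is at most $36$ by \eqref{ell2}. The middle term tends to zero, since $\PP(\mathcal G^c)=o(1/|\ln V|)$ and $\ln a_1$ has a fixed integrable law. Hence $\EE Y\to0$. \qed

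\end{document}
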